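\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sob}{\mathcal{H}}
\newcommand{\symbcl}{\Gamma_{\mathrm{cl}}}
\newcommand{\hamvf}{\mathsf{H}}
\newcommand{\Xray}{\mathsf{X}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\title[Recurrence of singularities without a parametrix]
{Recurrence of singularities for isotropic operators without a parametrix}
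\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Schr\"odinger group of a second order elliptic isotropic operator,
the singularities of compactly supported data may disappear and come back.
A theorem of Doll locates the returning singularities by means of the first two
terms of the symbol. We give a short proof which needs no parametrix for the
propagator. It applies Egorov's theorem to symbols that vanish on two cleanly
intersecting Lagrangians, and concludes with an elementary regularity argument
for the Schwartz kernel.
\end{abstract}

\maketitle

\section{Introduction}

The quantum harmonic oscillator smooths a compactly supported distribution
instantly, but at time $\pi$ it returns that distribution, up to a reflection
and a phase. Doll~\cite{Doll} described this recurrence for general elliptic
isotropic operators of order two. The purpose of this note is a simpler proof of
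his main theorem.

We write $\Gamma^m$ for the isotropic symbols of order $m$, the smooth functions
on $\RR^{2d}$ with
\[
  |\pa^\alpha a(z)|\lesssim_\alpha \ang{z}^{m-|\alpha|},\qquad z=(x,\xi).
\]
The subspace $\symbcl^m$ consists of those with an expansion
$a\sim a_m+a_{m-1}+\cdots$, where $a_k$ is positively homogeneous of degree $k$.
Homogeneous functions are taken to be smooth away from the origin, and those of
positive degree are given the value $0$ there. The Weyl quantization of $a$ is
$a^w=a^w(x,D)$, with $D=-i\pa$.

Fix a real symbol $p\in\symbcl^2$ with $p_2\neq0$ away from the origin, and put
\[
  H=p^w,\qquad U(t)=e^{-itH}.
\]
Let $\{f,g\}=\pa_\xi f\cdot\pa_xg-\pa_xf\cdot\pa_\xi g$ and
$\hamvf_0=\{p_2,\cdot\}$. Since $p_2$ is conserved and elliptic, the flow
\[
  \Phi_t(y,\eta)=\exp(t\hamvf_0)(y,\eta)=(x(t,y,\eta),\xi(t,y,\eta))
\]
is complete on $\RR^{2d}\setminus0$. It is symplectic and homogeneous of degree
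one, and we set $\Phi_t(0)=0$. As in \cite{Doll}, let
\begin{gather*}
  \Gamma_t=\{\eta\in\RR^d\setminus0\colon x(t,0,\eta)=0\},\qquad
  \Xi_t(\eta)=\xi(t,0,\eta)\quad(\eta\in\Gamma_t),\\
  \Xray_tp_1=\int_0^tp_1\circ\Phi_s\,ds .
\end{gather*}

The hypothesis of \cite{Doll} is that the graph of $\Phi_t$ meets $\{x=y=0\}$
cleanly away from the origin. If the graph is parametrized by $(y,\eta)$, this
reads
\begin{equation}\label{eq:clean}
  \Gamma_t\text{ is a submanifold, and }\
  T_\eta\Gamma_t=\ker\pa_\eta x(t,0,\eta)\ \text{ for all }\eta\in\Gamma_t .
\end{equation}
The dimension may depend on the component. From now on $t\in\RR$ is fixed, and we
assume \eqref{eq:clean} for this $t$ only.

Let $K_t$ be the Schwartz kernel of $U(t)$. For any kernel $K$ we write
$(x,\xi;y,\eta)\in\WF'(K)$ if $(x,y;\xi,-\eta)\in\WF(K)$.

\begin{proposition}\label{prop:kernel}
If $(x,\xi;y,\eta)\in\WF'(K_t)$, then $\eta\in\Gamma_t$, $\xi=\Xi_t(\eta)$, and
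\begin{equation}\label{eq:position}
  \ang{x,d\Xi_t(\eta)v}=\ang{y+\pa_\eta\Xray_tp_1(0,\eta),v}
  \qquad\text{for all }v\in T_\eta\Gamma_t .
\end{equation}
\end{proposition}

In the notation of \cite{Doll}, condition \eqref{eq:position} is written
$\pa_\eta\ang{x,\Xi_t(\eta)}-\pa_\eta\Xray_tp_1(0,\eta)-y\perp\Gamma_t$.
The main theorem of that paper is an immediate consequence.

\begin{theorem}[Doll]\label{thm:main}
Let $u\in\E'+\Sch$ and $G_t=\supp U(t)u\times\Xi_t(\Gamma_t)$. Then
\[
  \WF(U(t)u)\subset
  \bigl\{(x,\Xi_t(\eta))\in G_t\colon
  \text{\eqref{eq:position} holds for some $y$ with }(y,\eta)\in\WF(u)\bigr\}.
\]
\end{theorem}

\begin{remark}\label{rem:support}
In \cite{Doll} the set $G_t$ is introduced for the free evolution
$U_0(t)=e^{-itp_2^w}$, with first factor $\supp U_0(t)u$, and the same letter is
then used in the main theorem. That theorem is obtained by applying the free
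result to $U_0(-t)U(t)u$, which turns the first factor into $\supp U(t)u$, as
above. This reading is necessary: with $\supp U_0(t)u$ left unchanged the
inclusion is false, see Section~\ref{sec:shift}.
\end{remark}

\subsection*{History}
Recurrence for the harmonic oscillator with a weak potential goes back to
Zelditch~\cite{Zelditch} and Weinstein~\cite{Weinstein}; see also
Kapitanski, Rodnianski and Yajima~\cite{KRY} and Mao and Nakamura~\cite{MN}.
Potentials of linear growth displace the singularities (Doi~\cite{Doi}), and so
do isotropic perturbations of order one (Doll, Gannot and Wunsch~\cite{DGW}).
More recently, perturbed oscillators were studied with wave packets by S.~Ito and
Kato~\cite{IK}, and in space-time by K.~Ito and Tagawa~\cite{IT}.

For general $p_2$ the only earlier proof we know is that of \cite{Doll}. It
factors $U(t)$ through $U_0(t)$. The free factor is treated with a long-time
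parametrix in the Helffer--Robert calculus~\cite{Helffer}, a reduction of phase
variables, an inhomogeneous stationary phase lemma and the isotropic wavefront
set. The other factor is treated in the SG-calculus. None of these steps is
needed below. They do give additional information, such as an oscillatory
integral for $U_0(t)$, which we do not recover.

Our tools are classical. Egorov's theorem was used in place of a parametrix by
Nakamura~\cite{Nakamura} and in \cite{MN}. Studying a kernel through the
equations it satisfies is the point of view behind H\"ormander's definition of
Lagrangian distributions \cite[Section~25.1]{H4}. Lemma~\ref{lem:elliptic} is a
variant of microlocal elliptic regularity, and its first part is close to the
Gabor matrix estimates of Cordero, Nicola and Rodino~\cite{CNR}.
Lemma~\ref{lem:symbol} reflects the normal form of a clean intersection
\cite[Appendix~C.3]{H3}. What we add is the following choice of symbols.

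\subsection*{Outline}
Egorov's theorem gives relations $a^wU(t)\equiv U(t)b^w$ between operators of
order one, which we read as equations for $K_t$. For bounded $x$ and large $\xi$,
\[
  a(x,\xi)=a_1(0,\xi)+\bigl[\ang{x,\pa_xa_1(0,\xi)}+a_0(0,\xi)\bigr]+O(|\xi|^{-1}).
\]
Comparing the leading terms of $a$ and $b$ gives the direction of a singularity.
If we choose $a_1$ so that both leading terms vanish identically, then the
bracketed terms must agree, and this gives its position. Cleanness supplies one
such $a_1$ for each vector tangent to $\Gamma_t$.

Section~\ref{sec:calculus} lists the textbook facts that we use.
Section~\ref{sec:propagator} carries out the argument just described, and
Section~\ref{sec:elliptic} proves the lemma that justifies the comparison of
terms. Section~\ref{sec:examples} contains two examples.

\section{The isotropic calculus}\label{sec:calculus}

For (F1) and (F2) see \cite[Chapter~IV]{Shubin} or \cite{NR}. For (F3) see
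\cite[Theorem~18.6.2]{H3}, and for (F4) see \cite[Theorem~8.2.13]{H1}.

\begin{enumerate}[(F1)]
\item If $a\in\symbcl^m$ and $b\in\symbcl^{m'}$, then $i[a^w,b^w]=c^w$ with
$c\in\symbcl^{m+m'-2}$ and $c-\{a,b\}\in\Gamma^{m+m'-4}$. The symbol $c$ depends
continuously on $a$ and $b$, and its homogeneous terms are given by the Moyal
expansion. Asymptotic sums can be formed smoothly in a parameter.

\item The operator $H$ is essentially self-adjoint on $\Sch$. For $k\in\ZZ$, the
completion $\Sob^k$ of $\Sch$ in the norm $\|(1+H^2)^ku\|_{L^2}$ is the isotropic
Sobolev space of order $4k$. Thus $\Sch=\bigcap\Sob^k$ and $\Sch'=\bigcup\Sob^k$,
with their usual topologies. An operator is bounded $\Sob^{-k}\to\Sob^k$ for all
$k$ if and only if its kernel, or equivalently its Weyl symbol, lies in
$\Sch(\RR^{2d})$. We call such operators \emph{regularizing}.

\item If $|\pa^\beta r(z)|\le C_\beta\ang{z}^M$ for a fixed $M$ and all $\beta$,
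then $r^w$ is continuous on $\Sch$, with bounds that depend only on $M$ and the
$C_\beta$.

\item Let $T$ have kernel $K$, and suppose that $\xi\ne0$ and $\eta\neq0$ at all
points of $\WF'(K)$. Then $T$ extends continuously to $\E'$, and
$\WF(Tu)\subset\WF'(K)\circ\WF(u)$ for $u\in\E'$.
\end{enumerate}

By the spectral theorem, $U(s)$ is a strongly continuous unitary group on every
$\Sob^k$. In particular it acts on $\Sch$ and on $\Sch'$, and $s\mapsto U(s)u$ is
smooth in $\Sch$ when $u\in\Sch$.

\section{The propagator}\label{sec:propagator}

\subsection{Egorov's theorem}
We need Egorov's theorem with its second term, and include the standard proof
(cf.\ \cite[Chapter~11]{Zworski}).

\begin{lemma}\label{lem:egorov}
Let $a_1$ be homogeneous of degree one. There are $a,b\in\symbcl^1$ such that
$a^wU(t)-U(t)b^w$ is regularizing, $a$ has the one-term expansion $a\sim a_1$,
and
\begin{equation}\label{eq:b}
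  b_1=a_1\circ\Phi_t,\qquad b_0=\{\Xray_tp_1,b_1\}.
\end{equation}
\end{lemma}

\begin{proof}
For $s$ between $0$ and $t$ we look for $b(s)\sim\sum_{j\ge0}b_{1-j}(s)$ such that
\[
  E(s)=\pa_sb(s)^w-i[H,b(s)^w]
\]
is regularizing. By (F1), the term of degree $1-j$ in the symbol of $E(s)$
vanishes if
\[
  (\pa_s-\hamvf_0)b_{1-j}=q_j .
\]
Here $q_0=0$, $q_1=\{p_1,b_1\}$, and in general $q_j$ is homogeneous of degree
$1-j$ and is determined by $p$ and the $b_{1-l}$ with $l<j$. These equations are
solved recursively by
\[
  b_1(s)=a_1\circ\Phi_s,\qquad
  b_{1-j}(s)=\int_0^sq_j(\tau)\circ\Phi_{s-\tau}\,d\tau\quad(j\ge1).
\]
Let $b(s)$ be an asymptotic sum, smooth in $s$, and take $a=b(0)$ and $b=b(t)$.
As the flow preserves Poisson brackets,
\[
  b_0(t)=\int_0^t\{p_1\circ\Phi_{t-\tau},a_1\circ\Phi_t\}\,d\tau
        =\{\Xray_tp_1,b_1(t)\}.
\]
The symbol of $E(s)$ is continuous in $s$ with values in $\Sch(\RR^{2d})$.
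Differentiating $U(s)b(s)^wU(t-s)$ gives
\[
  U(t)b^w-a^wU(t)=\int_0^tU(s)E(s)U(t-s)\,ds,
\]
and the right side is bounded $\Sob^{-k}\to\Sob^k$ for every $k$.
\end{proof}

\subsection{Symbols vanishing on two Lagrangians}
The Lagrangians in question are $\{0\}\times\RR^d$ and its image under $\Phi_t$.
The next lemma is the only place where \eqref{eq:clean} is used.

\begin{lemma}\label{lem:symbol}
Let $\eta_0\in\Gamma_t$ with $|\eta_0|=1$, and let $v\in T_{\eta_0}\Gamma_t$.
There is a function $a_1$, homogeneous of degree one, such that both $a_1$ and
$b_1=a_1\circ\Phi_t$ vanish on $\{0\}\times\RR^d$, and
\[
  \pa_xa_1(0,\Xi_t(\eta_0))=d\Xi_t(\eta_0)v,\qquad \pa_yb_1(0,\eta_0)=v .
\]
\end{lemma}

\begin{proof}
Put $w=d\Xi_t(\eta_0)v$ and $f(\eta)=x(t,0,\eta)$. The differential of $\Phi_t$
at $(0,\eta_0)$ maps $(0,v)$ to $(0,w)$ and preserves the symplectic form. Hence
\begin{equation}\label{eq:symplectic}
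  d_{y,\eta}\ang{w,x(t,y,\eta)}=\ang{v,dy}\qquad\text{at }(0,\eta_0).
\end{equation}
In particular $\ang{w,f}$ has a critical point at $\eta_0$.

Choose $J\subset\{1,\dots,d\}$ so that the $df_j(\eta_0)$, $j\in J$, are a basis
of the span of all the $df_j(\eta_0)$. Near $\eta_0$, the equations $f_j=0$,
$j\in J$, define a manifold which contains $\Gamma_t$. By \eqref{eq:clean} it has
the same dimension as $\Gamma_t$, so the two agree near $\eta_0$. Since
$\ang{w,f}$ vanishes on $\Gamma_t$, Taylor's formula gives smooth functions $g_j$
with
\[
  \ang{w,f}=\sum_{j\in J}g_jf_j\qquad\text{near }\eta_0 .
\]
Differentiating at $\eta_0$ shows that $g_j(\eta_0)=0$. Let $e_j$ be the standard
basis vectors. Multiplying $w-\sum_{j\in J}g_je_j$ by a cutoff at $\eta_0$, we
obtain $c\in C_c^\infty(\RR^d\setminus0;\RR^d)$ with
\[
  c(\eta_0)=w,\qquad \ang{c,f}\equiv0 .
\]
Now define
\[
  b_1(y,\eta)=\Bigl\langle c\Bigl(\frac{\eta}{|(y,\eta)|}\Bigr),\,
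  x(t,y,\eta)\Bigr\rangle,\qquad a_1=b_1\circ\Phi_t^{-1}.
\]
Both functions are smooth away from the origin and homogeneous of degree one.
We have $b_1(0,\eta)=|\eta|\ang{c,f}(\eta/|\eta|)=0$. Since $x(t,0,\eta_0)=0$,
\eqref{eq:symplectic} gives $\pa_yb_1(0,\eta_0)=v$. Finally, $a_1(x,\xi)$ is the
scalar product of $x$ with a vector function whose value at $(0,\Xi_t(\eta_0))$
is $w$. This gives the two assertions about $a_1$.
\end{proof}

\subsection{Recurrence of singularities}
The following lemma, proved in Section~\ref{sec:elliptic}, has nothing to do with
the Schr\"odinger equation.

\begin{lemma}\label{lem:elliptic}
Let $T\colon\Sch\to\Sch'$ be continuous, with kernel $K$, and suppose that
$a^wT-Tb^w$ is regularizing for some $a,b\in\symbcl^1$. Let
$(x,\xi;y,\eta)\in\WF'(K)$.
\begin{enumerate}[\rm(i)]
\item We have $a_1(0,\xi)=b_1(0,\eta)$.
\item If $a_1$ and $b_1$ vanish on $\{0\}\times\RR^d$, and if $\xi\ne0$ and
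$\eta\neq0$, then
\[
  \ang{x,\pa_xa_1(0,\xi)}+a_0(0,\xi)=\ang{y,\pa_yb_1(0,\eta)}+b_0(0,\eta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
Let $(x,\xi;y,\eta)\in\WF'(K_t)$. Apply Lemma~\ref{lem:egorov} and
Lemma~\ref{lem:elliptic}(i), taking for $a_1$ each of the $2d$ coordinate
functions. The result is
\[
  (0,\xi)=\Phi_t(0,\eta).
\]
Since $(\xi,\eta)\neq0$, and $\Phi_t$ is a bijection fixing the origin, neither
$\xi$ nor $\eta$ is zero. Thus $\eta\in\Gamma_t$ and $\xi=\Xi_t(\eta)$.

By homogeneity we may assume $|\eta|=1$. Given $v\in T_\eta\Gamma_t$, take $a_1$
from Lemma~\ref{lem:symbol}, and then $a$ and $b$ from Lemma~\ref{lem:egorov}.
Then $a_0=0$. Because $\pa_\eta b_1(0,\eta)=0$ and $\pa_yb_1(0,\eta)=v$, formula
\eqref{eq:b} gives
\[
  b_0(0,\eta)=\ang{\pa_\eta\Xray_tp_1(0,\eta),v}.
\]
The identity in Lemma~\ref{lem:elliptic}(ii) is now exactly \eqref{eq:position}.
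\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $U(t)$ preserves $\Sch$, we may discard the Schwartz part of $u$ when computing
either wavefront set. For $u\in\E'$, Proposition~\ref{prop:kernel} shows that (F4)
applies. The extension in (F4) agrees with the action of $U(t)$ on $\Sch'$, as one
sees by mollifying $u$. Hence $\WF(U(t)u)\subset\WF'(K_t)\circ\WF(u)$. This is the
claim, since the singular support of any distribution lies in its support.
\end{proof}

\section{Elliptic regularity for the kernel}\label{sec:elliptic}

\begin{proof}[Proof of Lemma~\ref{lem:elliptic}]
Suppose that the identity in (i) or (ii) fails at a point
$(x_0,\xi_0;y_0,\eta_0)$ with $(\xi_0,\eta_0)\neq0$, the hypotheses of (ii) being
in force in the second case. We show that this point is not in $\WF'(K)$.

Let $(\xi,\eta)$ range over a small conic neighborhood $W$ of $(\xi_0,\eta_0)$,
with $\lambda=|(\xi,\eta)|\ge1$. By a \emph{bounded family} we mean functions
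$\varphi=\varphi_{\xi,\eta}(x,y)$ that stay in a bounded subset of
$\Sch(\RR^{2d})$. Using the bilinear pairing, put
\[
  I(\varphi)=\bigl\langle K,\,e^{-i(x\cdot\xi-y\cdot\eta)}\varphi\bigr\rangle
            =\widehat{\varphi K}(\xi,-\eta).
\]
Since $K$ is tempered, there is an $M\ge0$ such that $I(\varphi)=O(\lambda^M)$ for
every bounded family.

The transpose of $a^w(x,D)$ is $a^w(x,-D)$. Pairing the kernel of $a^wT-Tb^w$,
which is a Schwartz function, with $e^{-i(x\cdot\xi-y\cdot\eta)}\varphi$ therefore
gives
\begin{equation}\label{eq:L}
  I(L\varphi)=O(\lambda^{-\infty}),\qquad
  L=a^w(x,\xi-D_x)-b^w(y,\eta+D_y),
\end{equation}
for every bounded family. To analyze $L$ we use Taylor's formula at $(0,\xi)$. For
$N\ge1$ and $z\in\RR^{2d}$,
\begin{equation}\label{eq:taylor}
  a((0,\xi)+z)=\sum_{|\alpha|<N}\frac{\pa^\alpha a(0,\xi)}{\alpha!}\,z^\alpha
  +\ang{\xi}^{1-N}r_{N,\xi}(z).
\end{equation}
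For $|\gamma|\geq N$ and $0\le s\le1$, Peetre's inequality gives
\[
  |\pa^\gamma a((0,\xi)+sz)|\lesssim_\gamma\ang{\xi}^{1-N}\ang{z}^{N-1}.
\]
The integral form of the remainder then shows that
$|\pa^\beta r_{N,\xi}(z)|\lesssim_{N,\beta}\ang{z}^{2N}$, uniformly in $\xi$. By
(F3), applied on $\RR^{2d}$, the operators $r_{N,\xi}^w(x,-D_x)$ map bounded
families to bounded families. The same holds for $b$.

\emph{Case} (i). Let $\ell=a_1(0,\xi)-b_1(0,\eta)$. This function is continuous
and homogeneous of degree one, so $|\ell|\gtrsim\lambda$ if $W$ is small. We have
$a(0,\xi)=a_1(0,\xi)+O(1)$ for all $\xi\in\RR^d$, and likewise for $b$. Thus
\eqref{eq:taylor} with $N=1$ shows that $L-\ell$ preserves bounded families.
Hence, for every bounded family $\varphi$,
\begin{equation}\label{eq:case1}
  L(\varphi/\ell)=\varphi-\lambda^{-1}\psi
\end{equation}
with another bounded family $\psi$.

\emph{Case} (ii). Let $\ell(x,y,\xi,\eta)$ be the difference of the two sides of
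the identity in (ii). It is homogeneous of degree zero in $(\xi,\eta)$. Choose $W$
and a closed ball $V$ around $(x_0,y_0)$ so small that $|\xi|,|\eta|\gtrsim\lambda$
on $W$ and $|\ell|\gtrsim1$ on $V\times W$. Since $a_1(0,\cdot)$ vanishes
identically,
\[
  a(0,\xi)=a_0(0,\xi)+O(\lambda^{-1}),\qquad
  \pa_xa(0,\xi)=\pa_xa_1(0,\xi)+O(\lambda^{-1}),
\]
and all the other coefficients in \eqref{eq:taylor}, including $\pa_\xi a(0,\xi)$,
are $O(\lambda^{-1})$. The same is true of $b$. Polynomials quantize to
differential operators, so for each $N\ge2$,
\[
  L=\ell+\lambda^{-1}Q_N+\lambda^{1-N}R_N,
\]
where $Q_N$ and $R_N$ preserve bounded families and $Q_N$ is a differential
operator. If $\varphi$ is a bounded family supported in $V$, then so is
$\varphi/\ell$, and
\begin{equation}\label{eq:case2}
  L(\varphi/\ell)=\varphi-\lambda^{-1}\psi+\lambda^{1-N}\rho
\end{equation}
with bounded families $\psi$ and $\rho$, of which $\psi$ is again supported in $V$.

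\emph{Conclusion.} Call a family \emph{admissible} if it is bounded and, in case
(ii), supported in $V$. Fix an integer $k\ge1$. Insert \eqref{eq:case1}, or
\eqref{eq:case2} with $N\geq M+k+1$, into \eqref{eq:L}. We find that for every
admissible $\varphi$ there is an admissible $\psi$ with
\[
  I(\varphi)=\lambda^{-1}I(\psi)+O(\lambda^{-k}).
\]
Using this $k$ times gives $I(\varphi)=O(\lambda^{M-k})$. Now take for $\varphi$ a
fixed cutoff, equal to $1$ near $(x_0,y_0)$ and, in case (ii), supported in $V$.
As $k$ is arbitrary, $\widehat{\varphi K}(\xi,-\eta)$ decays rapidly on $W$.
Therefore $(x_0,\xi_0;y_0,\eta_0)\notin\WF'(K)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Anisotropic harmonic oscillator}
Let $p_2=\frac12\sum_j(\xi_j^2+\omega_j^2x_j^2)$ with $\omega_j>0$. Then
$x_j(t,0,\eta)=\omega_j^{-1}\sin(\omega_jt)\eta_j$ is linear in $\eta$, so
\eqref{eq:clean} holds at all times. With $J_t=\{j\colon\omega_jt\in\pi\ZZ\}$ we
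have
\[
  \Gamma_t=\{\eta\ne0\colon\eta_j=0\text{ for }j\notin J_t\},\qquad
  \Xi_t(\eta)_j=\cos(\omega_jt)\eta_j .
\]
In Lemma~\ref{lem:symbol} one can take the linear function
$a_1=\ang{x,d\Xi_t\,v}$. Condition \eqref{eq:position} becomes
\begin{equation}\label{eq:aniso}
  x_j=\cos(\omega_jt)\bigl(y_j+\pa_{\eta_j}\Xray_tp_1(0,\eta)\bigr),
  \qquad j\in J_t,
\end{equation}
and it places no restriction on the remaining coordinates.

\subsection{Shifted harmonic oscillator}\label{sec:shift}
Let $d=1$ and $p=\frac12(\xi^2+x^2)+x$, so that
$H=\frac12(D^2+(x+1)^2)-\frac12$. Expansion in Hermite functions gives
\[
  U_0(\pi)u(x)=-iu(-x),\qquad U(\pi)u(x)=u(-2-x).
\]
This agrees with \eqref{eq:aniso}, because
$\Xray_\pi p_1(0,\eta)=\int_0^\pi\eta\sin s\,ds=2\eta$. For $u=\delta_0$ the
solution $U(\pi)u=\delta_{-2}$ is singular at $-2$, whereas
$\supp U_0(\pi)u=\{0\}$. So the first factor of $G_t$ in Theorem~\ref{thm:main}
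cannot be replaced by $\supp U_0(t)u$, as stated in Remark~\ref{rem:support}.

\end{document}
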